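\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\C}{\mathcal C}
\newcommand{\bt}{\mathbf t}
\newcommand{\bn}{\mathbf n}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\WF}{WF}

\title[The microlocal geometry of Doppler SAR]{A short derivation of the microlocal geometry of Doppler Synthetic Aperture Radar}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Felea, Gaburro, Greenleaf and Nolan showed that the forward map of Doppler Synthetic Aperture Radar (DSAR) has a fold/blowdown canonical relation for a straight flight path and a fold/cusp one for a circular path, and gave conditions for imaging without artifacts. We obtain both theorems from one identity: at a fixed Doppler shift, the Doppler rate is a cosine of the look angle. The fold is the crest of the cosine, and the artifact is the reflection in the crest. One differentiation along the flight path then gives the blowdown and the cusp. For the circle we also verify that the normal operator is elliptic, and show that a single inward-looking beam recovers every compactly supported scene modulo a smooth function.
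\end{abstract}

\maketitle

\section{Introduction}

A Doppler Synthetic Aperture Radar (DSAR) illuminates the ground with a wave of one frequency from a moving antenna. Such a wave carries little information about travel times, so scatterers are located through the frequency shifts of their echoes. Borden and Cheney \cite{BC} formulated this as the recovery of a function from its integrals over curves of constant Doppler shift. In the work of Wang and Yazici \cite{WY} and of Yazici, Son and Yanik \cite{YSY}, backprojection places a scatterer where a curve of constant Doppler shift meets a curve of constant Doppler rate. A second intersection point can produce an \emph{artifact}, a feature of the image that is absent from the scene.

For conventional, range-based SAR, artifacts have been studied microlocally by Nolan and Cheney \cite{NC}, Felea \cite{Fe}, Stefanov and Uhlmann \cite{SU}, and Felea and Nolan \cite{FN}. Folds, blowdowns and cusps also occur for Radon transforms over quadrics \cite{AFKNQ}. The corresponding analysis of DSAR is due to Felea, Gaburro, Greenleaf and Nolan \cite{FGGN}. Their two main theorems classify the canonical relation for straight and for circular flight paths, and show how to avoid the artifacts. The only earlier proofs we know are theirs. The two paths are treated there by separate calculations, and the circle takes five lemmas. These include an elimination argument showing that the singular set is smooth and a two-case study of quadratic equations for the injectivity of the left projection.

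In this paper we give a shorter proof, common to both paths. Let $R$ be the range to a scatterer, and let $\theta$ be the angle through which the line of sight is rotated about the direction of flight. We show that
\[
\ddot R=A\cos(\theta-\theta_0),
\]
where $A>0$ and $\theta_0$ depend only on the Doppler shift. The smoothness of the singular set, the fold, and all the fibers of the left projection can be read off from this formula, with no equation to solve.

We take from \cite[\S7]{FGGN} the coordinates $p,q,u$, the cubic defining function $G$, and the idea of finding the cusp by differentiating $G$ along the path. Our change is to replace their hyperbolic coordinate by the angle $\theta$ and to keep the curvature of the path as a parameter. No result of \cite{FGGN} is assumed. The only microlocal input is the standard calculus of Fourier integral operators (FIOs), recalled in Sec.~\ref{sec Bolker}. The theorems are stated in Sec.~\ref{sec results}, the common calculation is in Sec.~\ref{sec key}, and the two paths are treated in Secs.~\ref{sec line} and \ref{sec circle}.

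\section{The Doppler SAR model}\label{sec model}

The antenna flies at constant speed $v>0$ and height $H>0$ over flat ground. Its ground track $\gamma(s)\in\R^2$ is parametrized by arc length, and is one of the following.
\begin{itemize}
\item The line $\gamma(s)=(s,0)$, $s\in\R$. We put $\bn=(0,1)$ and $k=0$.
\item The circle $\gamma(s)=\rho\bn$, where $\bn=(\cos(s/\rho),\sin(s/\rho))$ and $s\in\R/2\pi\rho\mathbb Z$. We put $k=1/\rho$ and $h=H/\rho$.
\end{itemize}
A dot denotes $\partial_s$ with the ground point $x$ held fixed. With $\bt=\dot\gamma$, we have $\dot\bn=k\bt$ and $\dot\bt=-k\bn$ in both cases. Write
\[
x-\gamma(s)=p\,\bn+q\,\bt,\qquad R=\sqrt{p^2+q^2+H^2}.
\]
Differentiation gives
\begin{equation}\label{frame}
\dot p=kq,\qquad \dot q=-(1+kp),\qquad R\dot R=-q.
\end{equation}
In particular $|\dot R|<1$, and the gradient of $\dot R=-q/R$ is
\begin{equation}\label{grad}
d_x\dot R=R^{-3}\big(pq\,\bn-(p^2+H^2)\,\bt\big)\ne0.
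\end{equation}

A \emph{scene} is a compactly supported distribution $V$ on $\R^2$. Under the Born and start-stop approximations, the data in the model of \cite[\S2]{FGGN} are
\begin{equation}\label{W}
W(s,\omega)=\iint e^{i\tau(\omega-\omega_0+\kappa\dot R)}\,\ell(\omega_0\tau)\,a(s,x)\,V(x)\,d\tau\,dx,
\qquad a=\frac{b\,e^{i\mu R}}{(4\pi R)^2}.
\end{equation}
We have rescaled slow time and removed a known unimodular factor depending only on $s$. Here $\omega_0>0$ is the transmitted frequency, $c_0$ is the speed of light, $\mu=2\omega_0/c_0$ and $\kappa=v\mu$. The smooth function $b(s,x)$ combines the beam pattern with a cutoff to a compact set of $s$. The antenna is \emph{isotropic} if $b$ does not depend on $x$. The window $\ell\in C_c^\infty(\R)$ equals $1$ near $0$.

In \cite{FGGN} the window is regarded as a symbol of order zero, since a literally compact window makes \eqref{W} smoothing. To make this convention definite, we define the \emph{DSAR transform} $\F$ by \eqref{W} with $\ell\equiv1$:
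\begin{equation}\label{F}
\F V(s,\omega)=2\pi\big\langle V,\ a\,\delta(\omega-\omega_0+\kappa\dot R)\big\rangle .
\end{equation}
Since $|\dot R|<1$, the distribution $\F V$ has compact support.

\begin{remark}
Whatever is determined by $\F V$ is also determined by $W$, even after a cutoff in $\omega$. Indeed, $M(s,\tau)=\langle V,a\,e^{i\kappa\tau\dot R}\rangle$ is entire in $\tau$, and $\F V$ and $W$ are the Fourier transforms in $\tau$ of $M$ and $\ell(\omega_0\tau)M$. Thus $W$ is entire in $\omega$. Its values on any $\omega$-interval determine $M$ near $\tau=0$, and hence for all $\tau$.
\end{remark}

\section{The DSAR transform as an FIO}

\begin{theorem}[{\cite[Thm.~1]{FGGN}}]\label{thm FIO}
$\F$ is an FIO of order $-1/2$. Its canonical relation $\C$ has global coordinates $(s,\tau,x)$, $\tau\ne0$, in which the projections to the cotangent bundles of the data and of the scene are
\begin{equation}\label{proj}
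\pi_L=\big(s,\ \omega_0-\kappa\dot R;\ \kappa\tau\ddot R,\ \tau\big),
\qquad
\pi_R=\big(x;\ -\kappa\tau\,d_x\dot R\big).
\end{equation}
\end{theorem}

\begin{proof}
The phase $\phi=\tau(\omega-\omega_0+\kappa\dot R)$ is nondegenerate because $\partial_\omega\partial_\tau\phi=1$. Evaluating $(s,\omega;\partial_s\phi,\partial_\omega\phi)$ and $(x;-d_x\phi)$ on $\{\partial_\tau\phi=0\}$ gives \eqref{proj}. Neither covector vanishes, by $\tau\ne0$ and \eqref{grad}. The amplitude has order $0$, as it would for any symbol $\ell$ of order $0$. So the order of $\F$ is $0+\frac12-\frac{2+2}4=-\frac12$.
\end{proof}

\subsection{The Bolker condition and backprojection}\label{sec Bolker}

The \emph{Bolker condition} holds on an open conic subset of $\C$ if $\pi_L$ is an injective local diffeomorphism there. A covector $(x,\xi)$ is \emph{visible} if, for some $s$, we have $b(s,x)\ne0$ and $d_x\dot R(s,x)\in\R\xi$. We use two standard facts, specialized to $\F$.

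\begin{enumerate}[(A)]
\item \cite[Thm.~25.2.3]{H4}, \cite{Gu}. Let $X\subset\R^2$ be open. Suppose the Bolker condition holds on an open conic set containing all $(s,\tau,x)$ with $x\in X$ and $(s,x)\in\supp b$. Then $\F^*\F:\mathcal E'(X)\to\mathcal D'(X)$ is a pseudodifferential operator of order $-1$, so it creates no artifacts in $X$. Its principal symbol at $(x,\xi)$ is a sum, with positive weights, of the values of $|b|^2$ on $\pi_R^{-1}(x,\xi)$. It is therefore elliptic at every visible covector.
\smallskip
\item \cite[Thm.~8.2.13]{H1}. With no hypothesis on $\pi_L$, one has $\WF(\F^*\F V)\subset\C^t\circ\C\circ\WF(V)$.
\end{enumerate}

If in (A) every covector over $X$ is visible, then $\F^*\F$ has a properly supported parametrix $Q$, and
\begin{equation}\label{FBP}
Q\F^*(\F V)-V\in C^\infty(X)\qquad\text{for all }V\in\mathcal E'(X).
\end{equation}
This is reconstruction by filtered backprojection.

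\section{Statement of the results}\label{sec results}

The following statements contain Theorems 2 and 3 of \cite{FGGN}, with explicit choices of supports and beams. The singularity types are defined in Sec.~\ref{sec sing}.

\begin{theorem}\label{thm line}
Let the flight path be straight, with ground track $\Gamma=\{x_2=0\}$.
\begin{enumerate}[\upshape(i)]
\item $\F\in I^{-1/2}(\C)$. Over $\Gamma$, $\pi_L$ has a fold and $\pi_R$ a blowdown. Elsewhere both are nonsingular.
\item There is a left-right artifact: the fibers of $\pi_L$ are the sets $\{(s,\tau,x_1,\pm x_2)\}$, and for an isotropic antenna $\F^*\F V$ is even in $x_2$.
\item Take a side-looking beam $b=\chi_+(s)\beta(x_2)+\chi_-(s)\beta(-x_2)$, where $\chi_\pm\in C_c^\infty(\R)$ have disjoint supports and $\beta\in C^\infty(\R)$ is nonzero exactly on $(0,\infty)$. Then $\F^*\F$ is pseudodifferential on $\R^2\setminus\Gamma$ and elliptic at the visible covectors. If $V$ is supported away from $\Gamma$, then $\F V$ determines $V$ on each side $\{\pm x_2>0\}$ for which $\chi_\pm\not\equiv0$.
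\end{enumerate}
\end{theorem}

By \eqref{grad}, covectors normal to $\Gamma$ are never visible, so \eqref{FBP} is not available for the line. We prove the last assertion directly, and it holds without any smooth error.

\begin{theorem}\label{thm circle}
Let the flight path be a circle of radius $\rho$ at height $\rho h$.
\begin{enumerate}[\upshape(i)]
\item $\F\in I^{-1/2}(\C)$, and $\C$ has a fold/cusp degeneracy. More precisely, $\pi_L$ has a fold at all its singular points. The map $\pi_R$ has a cusp at the points $p=\rho h^2$, $q=0$, and a fold at its other singular points.
\item Assume one of the following:
\begin{enumerate}[\upshape(a)]
\item \emph{(support)} $X=\{|x|<\rho(1+h^2)\}$ and $b\equiv1$;
\item \emph{(beam forming)} $X=\R^2$, $\supp b\subset\{p<\rho h^2\}$, and $b\ne0$ on $\{p\le0\}$.
\end{enumerate}
Then $\F^*\F$ is an elliptic pseudodifferential operator on $X$. There are no artifacts in $X$, and $\F V$ determines every $V\in\mathcal E'(X)$ modulo $C^\infty$, by \eqref{FBP}.
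\item If $V$ is supported in $\{|x|\le\rho(1+h^2)/2\}$, then for any $b$ there are no artifacts anywhere in the plane: $\WF(\F^*\F V)\subset\WF(V)$.
\end{enumerate}
\end{theorem}

Part (iii) is the criterion of \cite[Lemma~5]{FGGN}. Over the larger disc in (a), that paper proves that $\pi_L$ is nonsingular. The ellipticity in (ii) is an assumption there \cite[\S3.1]{FGGN}.

\section{Singularities of the projections}\label{sec key}

\subsection{Folds, blowdowns and cusps}\label{sec sing}

Let $f$ be a smooth map between manifolds of equal dimension. Suppose $\det Df$ is a nonvanishing multiple of a function $G$ with $dG\ne0$ on $\Sigma=\{G=0\}$. Then $\ker Df$ is one-dimensional on $\Sigma$. Let $Z$ be a smooth vector field spanning it along $\Sigma$.

\begin{definition}[see \cite{GG}, {\cite[\S5.2]{FGGN}}]
The map $f$ has a \emph{fold} at a point of $\Sigma$ where $ZG\ne0$, and a \emph{cusp} at a point of $\Sigma$ where $ZG=0$ and $Z^2G\ne0$. It has a \emph{blowdown} if $ZG=0$ on all of $\Sigma$.
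\end{definition}

The independence of $dG$ and $d(ZG)$, often listed in the definition of a cusp, is automatic: the nonzero form $dG$ annihilates $Z$, while $d(ZG)$ does not.

\subsection{The left projection}

Put
\[
u=\frac qR,\qquad m=1-u^2=\frac{p^2+H^2}{R^2},\qquad \theta=\arctan\frac pH .
\]
These give spherical coordinates for the line of sight:
\[
\frac{(p,q,H)}R=\big(\sqrt m\sin\theta,\ u,\ \sqrt m\cos\theta\big).
\]
For fixed $s$, the left side maps the ground diffeomorphically onto an open hemisphere. Hence $(s,\tau,u,\theta)$, with $|u|<1$ and $|\theta|<\pi/2$, are global coordinates on $\C$.

By \eqref{frame}, $\dot R=-u$. Differentiating $R\dot R=-q$ gives $R\ddot R=m+kp$, and so
\begin{equation}\label{cos}
\ddot R=\sqrt m\,\Big(\frac mH\cos\theta+k\sin\theta\Big)=A\cos(\theta-\theta_0),
\qquad \theta_0=\arctan\frac{kH}m .
\end{equation}
Here $A>0$ and $\theta_0\in[0,\pi/2)$ are smooth functions of $u$ alone.

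\begin{lemma}\label{lem left}
The singular set of $\pi_L$ is $\Sigma=\{\theta=\theta_0\}$, and $\pi_L$ has a fold there. Two distinct points of $\C$ have the same image if and only if they are exchanged by the reflection
\begin{equation}\label{mirror}
(s,\tau,u,\theta)\longmapsto(s,\tau,u,2\theta_0-\theta).
\end{equation}
In particular, the Bolker condition holds on each side of $\Sigma$.
\end{lemma}

\begin{proof}
By \eqref{proj} and \eqref{cos},
\[
\pi_L=\big(s,\ \omega_0+\kappa u;\ \kappa\tau A\cos(\theta-\theta_0),\ \tau\big),
\qquad |\theta-\theta_0|<\pi .
\]
The Jacobian $\pm\kappa^2\tau A\sin(\theta-\theta_0)$ is a nonvanishing multiple of $\theta-\theta_0$. On $\Sigma$ the kernel is spanned by $\partial_\theta$, and $\partial_\theta(\theta-\theta_0)=1$, so we have a fold. The value of $\pi_L$ is equivalent to the values of $s$, $\tau$, $u$ and $|\theta-\theta_0|$, which gives \eqref{mirror}.
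\end{proof}

\subsection{The right projection}

We return to the coordinates $(s,\tau,x)$. Clearing denominators in $\tan\theta-\tan\theta_0$, we set
\begin{equation}\label{G}
G=H(p^2+H^2)(\tan\theta-\tan\theta_0)=p(p^2+H^2)-kH^2R^2 .
\end{equation}
This is a smooth positive multiple of $\theta-\theta_0$, so $dG\ne0$ on $\Sigma$.

\begin{lemma}\label{lem right}
The Jacobian of $\pi_R$ is a nonvanishing multiple of $G$. There is a kernel field $Z$ for $\pi_R$ such that
\begin{equation}\label{Gdot}
ZG=\dot G=3kq\,(p^2+H^2),\qquad Z^2G=\ddot G .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{proj}, both projections have Jacobian $\pm\kappa^2\tau\det(d_x\dot R,d_x\ddot R)$, so the first claim follows from Lemma~\ref{lem left}. On $\Sigma$ we thus have $d_x\ddot R=\lambda\,d_x\dot R$, where $\lambda=(d_x\ddot R\cdot d_x\dot R)/|d_x\dot R|^2$ is smooth by \eqref{grad}. Hence $Z=\partial_s-\lambda\tau\partial_\tau$ spans $\ker D\pi_R$ along $\Sigma$. It acts as $\partial_s$ on functions of $(s,x)$. Finally, by \eqref{frame},
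\[
\dot G=(3p^2+H^2)kq+2kH^2q=3kq\,(p^2+H^2).\qedhere
\]
\end{proof}

\section{The linear flight path}\label{sec line}

\begin{proof}[Proof of Theorem \ref{thm line}]
Here $k=0$, $\theta_0=0$ and $p=x_2$. So $\Sigma=\{x_2=0\}$, and the reflection \eqref{mirror} is $x_2\mapsto-x_2$. By \eqref{Gdot}, $ZG\equiv0$, so $\pi_R$ is a blowdown. Together with Theorem~\ref{thm FIO} and Lemma~\ref{lem left}, this proves (i). It also proves (ii), since for an isotropic antenna the kernel of $\F$ is even in $x_2$.

In (iii), $\pi_L$ preserves $s$, and only one side of $\Gamma$ is illuminated near any given $s$. Thus (A) applies with $X=\R^2\setminus\Gamma$.

For uniqueness, suppose $\F V=0$ and, say, $\chi_+\ne0$ on an open interval $I$. Put $V_+=\beta(x_2)V$ and $E_j(\psi)=e^{i\mu R}R^{-j}\psi(\dot R)$, for $\psi=\psi(z)\in C^\infty(-1,1)$. We claim that for all $j\ge2$,
\[
\langle V_+,E_j(\psi)\rangle=0\qquad\text{for all $\psi$ and all }s\in I.
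\]
For $j=2$, pair \eqref{F} with test functions of $\omega$. Since $R\ddot R=1-\dot R^2$,
\[
\partial_sE_j(\psi)=E_j(i\mu z\psi)+E_{j+1}\big((1-z^2)\psi'-jz\psi\big).
\]
The first order operator $\psi\mapsto(1-z^2)\psi'-jz\psi$ maps $C^\infty(-1,1)$ onto itself, so the claim follows by induction. Now fix $s\in I$. The functions $(\dot R,1/R)$ are global coordinates on $\{x_2>0\}$. The compactly supported distribution $e^{i\mu R}R^{-2}V_+$ annihilates all polynomials in them, and therefore vanishes. Hence $V=0$ on $\{x_2>0\}$.
\end{proof}

\section{The circular flight path}\label{sec circle}

\begin{proof}[Proof of Theorem \ref{thm circle}]
Here $k=1/\rho$ and $p=x\cdot\bn-\rho\le|x|-\rho$. Since $\tan\theta=p/(\rho h)$ and $\tan\theta_0=h/m$, we have
\begin{equation}\label{sides}
\Sigma=\{p=\rho h^2/m\},\qquad \{p<\rho h^2\}\subset\{\theta<\theta_0\}.
\end{equation}

\emph{The singularities.} Theorem~\ref{thm FIO} gives the order of $\F$, and Lemma~\ref{lem left} gives the fold of $\pi_L$. By \eqref{Gdot}, $\pi_R$ has a fold at the points of $\Sigma$ where $q\ne0$. At the remaining points $m=1$ and $p=\rho h^2$. There $ZG=0$ and, by \eqref{frame},
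\[
Z^2G=3k\dot q\,(p^2+H^2)=-3k(1+h^2)(p^2+H^2)\ne0 .
\]
These points are cusps, which proves (i).

\smallskip
\emph{Reconstruction.} Under either (a) or (b), $p<\rho h^2$ whenever $x\in X$ and $(s,x)\in\supp b$. By \eqref{sides} and Lemma~\ref{lem left}, (A) applies. It remains to show that every covector is visible. Fix $x$. By \eqref{grad}, the vector $-d_x\dot R$ has polar angle
\[
\alpha(s)=\frac s\rho+\frac\pi2+\arctan\frac{pq}{p^2+H^2}.
\]
If $|x|\le\rho$, then $p\le0$ for all $s$, and $\alpha$ gains $2\pi$ in one lap. If $|x|>\rho$, then $\{s:p\le0\}$ is an arc longer than a semicircle, with $p=0$ at both ends, so $\alpha$ gains more than $\pi$ along it. In both cases $\alpha$ takes every value modulo $\pi$ on $\{p\le0\}$, where $b\ne0$. This proves (ii).

\smallskip
\emph{Absence of artifacts in the whole plane.} If $|x|\le\rho(1+h^2)/2$, then $p\le\rho(h^2-1)/2$, that is,
\[
\tan\theta\le\frac{h^2-1}{2h}=\tan\Big(2\arctan h-\frac\pi2\Big).
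\]
Since $\theta_0\ge\arctan h$, the reflected angle $2\theta_0-\theta$ is at least $\pi/2$, and corresponds to no point on the ground. By Lemma~\ref{lem left}, each point of $\C$ over $\supp V$ is alone in its $\pi_L$-fiber. Now (B) gives (iii).
\end{proof}

\section{Concluding remarks}

Neither disc in Theorem~\ref{thm circle} can be replaced by a larger concentric one with the same property of $\pi_L$. The cusp points lie over $|x|=\rho(1+h^2)$, so the Bolker condition fails over any disc larger than that in (a). When $q=0$ we have $\theta_0=\arctan h$, so a second point appears in the fiber of $\pi_L$ as soon as $p$ exceeds $\rho(h^2-1)/2$, that is, just outside the disc in (iii).

The derivation of \eqref{cos} never differentiates $k$. Lemma~\ref{lem left} therefore holds for every smooth flight path at constant height and speed, with $k=k(s)$ the signed curvature and with $A$ and $\theta_0\in(-\pi/2,\pi/2)$ depending on $(s,u)$. The left projection always has a fold, and the artifact is always the reflection \eqref{mirror}. Only the singularity type of the right projection depends on the path.

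\end{document}
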